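\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Smooth horospherical stacks via torus charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

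\begin{abstract}
We give a short proof of the theorem of Javanpeykar--Langlois--Terpereau which presents a smooth abstract horospherical stack as a quotient of a horospherical variety. Their proof is conditional on a conjectural criterion for quasi-affineness. Ours is unconditional, and uses neither the toric case nor the structure theory of spherical varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under mild hypotheses, a smooth algebraic stack with a dense open torus whose action extends is a quotient of a toric variety. This was proved for separated Deligne--Mumford stacks by Iwanari \cite{Iwa09} and Fantechi--Mann--Nironi \cite{FMN10}, and for Artin stacks by Geraschenko--Satriano \cite[Theorem~5.2]{GS15}. Javanpeykar--Langlois--Terpereau \cite{JLT19} replaced the torus by a horospherical homogeneous space and obtained the analogous statement, subject to a conjecture. The resulting quotient stacks were later described combinatorially by Monahan \cite{Mon23}.

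In this paper we prove the main theorem of \cite{JLT19} by a direct argument, in which the conjecture plays no role.

We begin with the terminology of \cite{JLT19}. Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Fix a subgroup $H\subseteq G$ containing a maximal unipotent subgroup, and write $P$ for its normalizer. Then $P$ is parabolic, and $G/H\to G/P$ is a torsor under the torus $\T=P/H$. An \emph{abstract horospherical $G$-stack} is a normal integral $G$-stack $\X$ of finite type in which such a space $G/H$ is a $G$-stable dense open substack. If $\X$ is a variety, it is called a \emph{horospherical $G$-variety}. If $G/H\to G/P$ extends to a $G$-morphism $\X\to G/P$, then $\X$ is \emph{toroidal}. We say that \emph{the $\T$-action extends} if the $G$-action on $\X$ is the restriction of a $G\times\T$-action which is the natural one on $G/H$.

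A \emph{horospherical $G$-stack} is a $G$-stack isomorphic to some $[X/K]$. Here $X$ is a horospherical $G\times T_0$-variety for a torus $T_0$ acting faithfully, and $K$ is a subgroup of $\Aut^{G\times T_0}(X)$ containing $T_0$.

Let $G'\to G$ be a finite covering by a connected group with $\Pic(G')=0$. One can always take for $G'$ the product of a torus and a simply connected semisimple group, and one can take $G'=G$ if the derived group of $G$ is simply connected. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\X$ be a smooth abstract horospherical $G$-stack with affine diagonal and reductive inertia groups, and suppose that the $\T$-action extends. Then $\X$ is a horospherical $G'$-stack. More precisely, $\X$ is $G'$-isomorphic to $[X/K]$, where $K$ is a torus and $X$ is a smooth quasi-affine horospherical $G'\times K$-variety on which $K$ acts faithfully.
\end{theorem}

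This is \cite[Theorem~1.4]{JLT19}, without the assumption that \cite[Conjecture~1.3]{JLT19} holds. The covering $G'$ does not appear in the statement there, but the proof in \cite[Section~6]{JLT19} starts by replacing $G$ with it. This replacement cannot be avoided in general (Example~\ref{ex:pgl}), and Remark~\ref{rem:exact} says exactly when it can. For $G$ a torus and $H=\{1\}$, we recover the theorem of Geraschenko--Satriano.

The same argument treats the situations of \cite[Theorems~1.2 and~1.5]{JLT19}, where no covering is needed.

\begin{theorem}\label{thm:second}
Let $\X$ be a smooth abstract horospherical $G$-stack with affine diagonal and reductive inertia groups. Then $\X$ is a horospherical $G$-stack in each of the following cases.
\begin{enumerate}
\item $\X$ is toroidal, and either the $\T$-action extends or $H$ is connected.
\item $\X$ is a union of open $G$-substacks which are horospherical $G$-stacks.
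\end{enumerate}
\end{theorem}

In \cite[Theorem~1.2]{JLT19}, case (1) is asserted with no condition on $\T$ or $H$. In that generality it is false; see Example~\ref{ex:bug}.

The proof in \cite{JLT19} reduces the toroidal case to the toric theorem. It then constructs toroidifications, shows that there are finitely many orbits, removes those of codimension at least two, and extends a torsor obtained from the Cox ring of a compactification. The conjecture is needed to see that the extended torsor is a scheme. We use none of these steps. The only deep input that we keep is the \'etale slice theorem of Alper--Hall--Rydh \cite{AHR20}, which we apply once.

Our idea is to divide $\X$ by $\T$ and by a maximal torus $T$ of $P$. The quotient contains $[C/T]$, where $C$ is the big cell of $G/P$. Since $C$ is contracted to its origin by $T$, every \'etale slice which sees the origin is an open immersion. Since $G/P$ is proper, every point of $\X$ has a translate at which this applies. So $\X$ is Zariski locally the quotient of an affine scheme by a torus, and line bundles then give a global presentation.

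Section~\ref{sec:prelim} contains the general facts that we need. The local statement is proved in Section~\ref{sec:charts}, and Theorem~\ref{thm:main} in Section~\ref{sec:global}. Section~\ref{sec:compl}, which is not used for Theorem~\ref{thm:main}, contains the proof of Theorem~\ref{thm:second} and the two examples.

\begin{remark}
Several ingredients are borrowed. Geraschenko--Satriano \cite[Sections~3 and~4]{GS15} show that slices are open immersions when the stack has a dense open point. They also exclude non-toral stabilizers by means of highest weight vectors, with an argument that they attribute to Serganova. Proposition~\ref{prop:local} replaces their dense point by a contracted cell, using the weight argument familiar from Bia{\l}ynicki-Birula's theorem \cite{BB73}. Our use of the properness of $G/P$ is a set-theoretic form of the graph closure in \cite{JLT19}. Proposition~\ref{prop:global} is the construction of Cox \cite{Cox95}, in the form given by Hausen \cite{Hau02}, combined with the criterion of \cite{EHKV01} for a frame bundle to have trivial inertia; compare also \cite[Section~6]{JLT19}.
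\end{remark}

\noindent\textbf{Conventions.}
All stacks are algebraic and of finite type over $k$, and points are $k$-points. The inertia group of a point $x$ is denoted by $I_x$. Groups are linear algebraic, and reductive groups may be disconnected. Actions on stacks are as in \cite{Rom05}. The numbering of \cite{JLT19} is that of the arXiv version.

\section{Quotients and line bundles on algebraic stacks}\label{sec:prelim}

In this section we recall two standard lemmas and state the slice theorem. If a group $R$ acts on a stack $\X$, then $[\X/R]$ is an algebraic stack and $\X\to[\X/R]$ is an $R$-torsor \cite[Theorem~4.1]{Rom05}. In particular, this morphism is affine, smooth and surjective.

\begin{lemma}\label{lem:quot}
If $\X$ has affine diagonal, then so does $[\X/R]$. If moreover $R$ is a torus and $\X$ has reductive inertia groups, then so does $[\X/R]$.
\end{lemma}
\begin{proof}
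The diagonal of $[\X/R]$ pulls back to $R\times\X\to\X\times\X$, $(r,x)\mapsto(x,rx)$. This is the graph of the action, which is a base change of the diagonal of $\X$, followed by the projection $R\times\X\times\X\to\X\times\X$. Both are affine. The inertia group of the image of $x$ is an extension of a subgroup of $R$ by $I_x$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:pic}
Let $\Y$ be a smooth irreducible stack with affine diagonal, and let $\U$ be a non-empty open substack. Then $\Pic(\Y)\to\Pic(\U)$ is surjective. Its kernel is generated by the $\O(D)$, where $D$ runs over the prime divisors of $\Y$ disjoint from $\U$.
\end{lemma}
\begin{proof}
A line bundle on $\U$ extends to a coherent sheaf on $\Y$ \cite[Corollaire~15.5]{LMB00}. The double dual of this sheaf is reflexive of rank one, hence invertible, as one checks on a smooth atlas \cite[Proposition~1.9]{Har80}. A trivialization over $\U$ of a line bundle on $\Y$ is a rational section whose divisor is disjoint from $\U$.
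\end{proof}

\begin{theorem}[{Alper--Hall--Rydh \cite[Theorem~1.1]{AHR20}}]\label{thm:ahr}
Let $z$ be a point of a stack $\Z$ with affine diagonal. Suppose that the identity component $S$ of $I_z$ is reductive. Then there are an affine scheme $Z$ with an action of $S$, a fixed point $w\in Z$, and an affine \'etale morphism $f\colon[Z/S]\to\Z$ sending $w$ to $z$.
\end{theorem}

\section{Torus charts}\label{sec:charts}

In this section we show that the stack of Theorem~\ref{thm:main} is covered by open substacks of the following kind.

\begin{definition}
A \emph{torus chart} of a stack is an open substack isomorphic to $[Z/S]$, with $Z$ an affine scheme and $S$ a torus.
\end{definition}

Equivalently, it is an open substack with an affine morphism to $BS$ for some torus $S$. Hence the preimage of a torus chart under an affine morphism is a torus chart. Moreover, a torus chart with trivial inertia groups is an affine scheme, because $Z\to\Spec\O(Z)^S$ is an $S$-torsor when all stabilizers are trivial \cite[III.1]{Lun73}.

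\begin{proposition}\label{prop:local}
Let $\Z$ be a smooth irreducible stack with affine diagonal and reductive inertia groups. Let $R$ be a torus, and let $C$ be a representation of $R$ on which some one-parameter subgroup $\lambda$ has only positive weights. Suppose that $[C/R]$ is an open substack of $\Z$, and let $o\in\Z$ be the image of $0\in C$. Then every point $z$ in the closure of $o$ lies in a torus chart.
\end{proposition}
\begin{proof}
Take $f\colon[Z/S]\to\Z$ and $w$ as in Theorem~\ref{thm:ahr}. As $Z$ is smooth and $S$ is connected, we may replace $Z$ by the connected component of $w$, so that $Z$ is irreducible. The image of $f$ is open and contains $z$, so it contains $o$.

\smallskip
\emph{Step 1: $f$ is an open immersion.} Let $W=[Z/S]\times_\Z C$. This is an affine scheme with an $R$-action, and $W\to C$ is \'etale and equivariant. Since $[W/R]$ is open in the irreducible stack $[Z/S]$ and $R$ is connected, the smooth scheme $W$ is integral. The fibre of $W$ over $0$ is finite and non-empty, so it contains an $R$-fixed point $u$. We obtain $R$-equivariant injections
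\[
\O(C)\hookrightarrow\O(W)\hookrightarrow\widehat{\O}_{W,u}=\widehat{\O}_{C,0}.
\]
In linear coordinates on $C$ which diagonalize $\lambda$, only finitely many monomials have a given weight. So every $\lambda$-eigenvector in the power series ring $\widehat{\O}_{C,0}$ is a polynomial. As $\O(W)$ is spanned by $\lambda$-eigenvectors, we get $\O(W)=\O(C)$. Thus $f$ is an isomorphism over the dense open substack $[C/R]$.

Since $f$ is affine and \'etale, its diagonal is an open and closed immersion. The complement of the diagonal is \'etale over $\Z$, so its image is open. This image misses $[C/R]$ and is therefore empty. Hence $f$ is an \'etale monomorphism, that is, an open immersion.

\smallskip
\emph{Step 2: $S$ is a torus.} By Step 1, the stabilizers of $S$ on $Z$ are reductive, and on a dense open subset they are isomorphic to subgroups of $R$. Let $N$ be the tangent space of $Z$ at $w$. An $S$-equivariant section of $\mathfrak m_w\to\mathfrak m_w/\mathfrak m_w^2$ defines an equivariant morphism $\varphi\colon Z\to N$ which sends $w$ to $0$ and is \'etale at $w$. Let $Z'$ be its \'etale locus. For $y\in Z'$, the stabilizer $S_y$ has finite index in $S_{\varphi(y)}$, because the fibres of $\varphi|_{Z'}$ are finite. Every vector of $N$ has a non-zero scalar multiple in the open neighbourhood $\varphi(Z')$ of $0$. Therefore all stabilizers of $S$ on $N$ are reductive, and at least one has commutative identity component.

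Let $v\in N$ be a highest weight vector, and let $Q$ be the parabolic subgroup of $S$ which preserves the line $kv$. The unipotent radical of $Q$ fixes $v$, and it is normal in the reductive group $S_v\subseteq Q$. So it is trivial, and $Q=S$. Thus $N$ is a sum of one-dimensional representations, and the connected semisimple group $[S,S]$ lies in every stabilizer. It is then commutative, hence trivial.
\end{proof}

From now on, $T$ is a maximal torus of $P$, and $U^-$ is the unipotent radical of the parabolic subgroup opposite to $P$ with respect to $T$. The big cell $C=U^-P/P\subseteq G/P$ is $T$-isomorphic to the Lie algebra of $U^-$, on which a suitable one-parameter subgroup of $T$ has only positive weights.

\begin{proposition}\label{prop:cover}
A stack $\X$ as in Theorem~\ref{thm:main} is covered by torus charts.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:quot}, the smooth irreducible stack $\Z=[\X/(T\times\T)]$ has affine diagonal and reductive inertia groups. It contains the open substacks
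\[
[C/T]\subseteq[(G/P)/T]=[(G/H)/(T\times\T)].
\]
Let $F$ be the closure of $P/H$ in $\X$. The affine morphism $\X\to\Z$ sends $P/H$ to the origin $o$ of $[C/T]$, so it sends $F$ into the closure of $o$. By Proposition~\ref{prop:local}, every point of $F$ lies in a torus chart of $\X$.

It remains to see that the $G$-translates of $F$ cover $\X$. As $F$ is $P$-stable, the closed subset $\{(g,x)\mid g^{-1}x\in F\}$ of $G\times\X$ is the preimage of a closed subset of $G/P\times\X$. Its image in $\X$ is closed because $G/P$ is proper. This image contains $G/H$, so it is all of $\X$.
\end{proof}

\section{Describing smooth abstract horospherical stacks}\label{sec:global}

In this section we pass from torus charts to a global quotient. Let $\X$ be a smooth abstract horospherical $G$-stack with affine diagonal. Let $\Lambda\subseteq\Pic(\X)$ be the group of \emph{linearizable} line bundles, that is, the image of $\Pic([\X/G])$. We say that a set of line bundles \emph{detects inertia} if, for every point $x$, no non-trivial element of $I_x$ acts trivially on all of their fibres at $x$.

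\begin{lemma}\label{lem:lin}
The following statements hold.
\begin{enumerate}
\item A line bundle on $\X$ is linearizable if its restriction to $G/H$ is.
\item The group $\Lambda$ is finitely generated, and $\Pic(\X)/\Lambda$ is torsion. If $\Pic(G)=0$, then $\Lambda=\Pic(\X)$.
\item If $\X$ is covered by torus charts, then $\Pic(\X)$ detects inertia.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:pic}, line bundles on $[(G/H)/G]$ extend to $[\X/G]$. After twisting by an element of $\Lambda$, we may thus assume that the given bundle is trivial on $G/H$. It is then $\O(D)$ for a divisor $D$ disjoint from $G/H$. As $G$ is connected, each component of $D$ is $G$-stable, so $D$ comes from $[\X/G]$.

(2) The map $\Pic(G/P)\to\Pic(G/H)$ is surjective, since $G/H$ is a $\T$-torsor over $G/P$. Hence $\Pic(G/H)$ is finitely generated, and so is $\Pic(\X)$ by Lemma~\ref{lem:pic}. A line bundle on a normal $G$-variety has a linearizable positive power, and is itself linearizable if $\Pic(G)=0$ \cite[Proposition~2.4 and the remark after it]{KKLV89}. Apply this to $G/H$ and use (1).

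(3) On a torus chart $[Z/S]$, the inertia groups are subgroups of $S$, so they are detected by the line bundles attached to the characters of $S$. These extend to $\X$ by Lemma~\ref{lem:pic}.
\end{proof}

\begin{proposition}\label{prop:global}
Suppose that $\X$ is covered by torus charts and that $\Lambda$ detects inertia. Then $\X$ is $G$-isomorphic to $[X/K]$, where $K$ is a torus and $X$ is a smooth quasi-affine horospherical $G\times K$-variety on which $K$ acts faithfully.
\end{proposition}
\begin{proof}
Choose line bundles $L_1,\dots,L_r$ on $[\X/G]$ whose pull-backs generate $\Lambda$. They define a torsor over $[\X/G]$ under $K=\Gm^r$; let $q\colon X\to\X$ be its pull-back. Then $G\times K$ acts on $X$, and $[X/K]\cong\X$ as $G$-stacks. The stack $X$ is smooth and irreducible with affine diagonal, and every element of $\Lambda$ becomes trivial on it. The inertia group of a point over $x$ is the kernel of the action of $I_x$ on the fibres of the $L_i$, so it is trivial.

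Let $\U$ be a non-empty torus chart of $\X$. Then $q^{-1}(\U)$ is a torus chart with trivial inertia groups, hence an affine scheme. In particular, $X$ is a scheme. Since its diagonal is affine, the open immersion $q^{-1}(\U)\to X$ is affine, so its complement has pure codimension one \cite[IV, 21.12.7]{EGA}. Thus $\X\setminus\U$ is the support of an effective divisor $D$, possibly zero. Choose $m\geq1$ with $\O(mD)\in\Lambda$. The canonical section of $\O(mD)$ pulls back to a regular function on $X$ whose non-vanishing locus is $q^{-1}(\U)$. So $X$ is covered by affine open subsets which are non-vanishing loci of regular functions, and it is therefore quasi-affine \cite[II, 5.1.2]{EGA}.

Finally, $q^{-1}(G/H)$ is an open $G\times K$-orbit on which $K$ acts freely. A maximal unipotent subgroup of $G$ contained in $H$ acts on the fibre of $q$ over $eH$ through a homomorphism to $K$, hence trivially. So this orbit is horospherical.
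\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $G$ by $G'$ and $H$ by its preimage changes neither $\T$ nor the hypotheses, so we may assume that $\Pic(G)=0$. By Proposition~\ref{prop:cover}, $\X$ is covered by torus charts. By Lemma~\ref{lem:lin}, $\Lambda=\Pic(\X)$ detects inertia. Now apply Proposition~\ref{prop:global}.
\end{proof}

\begin{remark}
If in addition $\Pic(\X)=0$, we can take $r=0$ above, so that $\X$ is a quasi-affine variety. This proves \cite[Conjecture~1.3]{JLT19} for stacks to which the $\T$-action extends. We make no claim about the conjecture for other stacks.
\end{remark}

\section{The toroidal case and two examples}\label{sec:compl}

We first observe that the two hypotheses of Proposition~\ref{prop:global} are necessary.

\begin{lemma}\label{lem:nec}
A horospherical $G$-stack $[X/K]$ is covered by torus charts, and its linearizable line bundles detect inertia.
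\end{lemma}
\begin{proof}
The equivariant automorphisms of the horospherical variety $X$ form a torus $S\supseteq K$ \cite[Lemma~4.1]{AKP15}. By Sumihiro's theorem \cite[Corollary~2]{Sum74}, $X$ is covered by $S$-stable affine open subsets $V$. The morphisms $[V/K]\to BK\to BS$ are affine, so each $[V/K]$ is a torus chart. The characters of $K$ define line bundles on $[X/(G\times K)]$, and their pull-backs to $[X/K]$ detect inertia.
\end{proof}

\begin{remark}\label{rem:exact}
By Propositions~\ref{prop:cover} and~\ref{prop:global} and Lemma~\ref{lem:nec}, a stack as in Theorem~\ref{thm:main} is a horospherical $G$-stack, for the given group $G$, if and only if $\Lambda$ detects inertia.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We check the hypotheses of Proposition~\ref{prop:global}. In case (2) they follow from Lemma~\ref{lem:nec}, because linearizable line bundles on an open $G$-substack extend to linearizable line bundles on $\X$, by Lemma~\ref{lem:pic} applied to $[\X/G]$.

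In case (1), let $\pi\colon\X\to G/P$ be the given morphism. If the $\T$-action extends, then $\X$ is covered by torus charts by Proposition~\ref{prop:cover}. Suppose instead that $H$ is connected, and let $\Y$ be the fibre of $\pi$ over the base point. The action gives an isomorphism $U^-\times\Y\cong\pi^{-1}(C)$, so $\Y$ is smooth and irreducible. The stack $[\Y/T]$ has the dense open substack $[(P/H)/T]=BR$, where $R=T\cap H$. This group is a maximal torus of $H$, since $H$ is a connected normal subgroup of $P$. By Lemma~\ref{lem:quot} and Proposition~\ref{prop:local}, applied with the zero representation of $R$, the stack $[\Y/T]$ is covered by torus charts. Hence so is $U^-\times\Y$, and its $G$-translates cover $\X$.

Now let $L$ be a line bundle on $\X$. Its restriction to $G/H$ comes from a line bundle $M$ on $G/P$. Then $L\otimes\pi^*M^{-1}$ is linearizable by Lemma~\ref{lem:lin}(1), and the inertia groups act on its fibres as they do on those of $L$. So $\Lambda$ detects inertia by Lemma~\ref{lem:lin}(3).
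\end{proof}

\begin{example}[The covering $G'$ is needed]\label{ex:pgl}
Let $G=\mathrm{PGL}_2$, and let $\X=[(G\times\A^2)/\mathrm{GL}_2]$, where $\gamma\cdot(g,v)=(g\gamma^{-1},\gamma v)$ and $G$ acts on the first factor from the left. The underlying stack is $[\A^2/\Gm]$, and the locus $v\neq0$ is the flag variety $\mathbb{P}^1$. So $\T$ is trivial and Theorem~\ref{thm:main} applies. On the other hand, $[\X/G]=[\A^2/\mathrm{GL}_2]$, and every character of $\mathrm{GL}_2$ is a power of the determinant. Therefore the element $-1$ of the inertia group $\Gm$ at the origin acts trivially on the fibre of every linearizable line bundle. By Lemma~\ref{lem:nec}, $\X$ is not a horospherical $\mathrm{PGL}_2$-stack.
\end{example}

\begin{example}[The hypothesis on $\T$ is needed]\label{ex:bug}
Let $\X$ be the quotient of $\A^1$ by the \'etale equivalence relation
\[
E=\{(t,t)\}\sqcup\{(t,-t)\mid t\neq0\}.
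\]
This is a classical smooth algebraic space; see \cite[Tag~02Z1]{Stacks}, and \cite[Section~6]{GS15} for algebraic spaces in the toric context. The morphism $E\to\A^2$ is affine but is not an immersion, so $\X$ has affine diagonal and is not a scheme. Scaling induces an action of $G=\Gm$ on $\X$ with dense open orbit $G/\mu_2$. Here $G/P$ is a point, so $\X$ is a smooth toroidal abstract horospherical $G$-stack with trivial inertia groups.

Every torus chart of $\X$ is an affine scheme, so these charts do not cover $\X$. By Lemma~\ref{lem:nec}, $\X$ is not a horospherical $G$-stack, nor does it become one after a finite covering of $G$. By Proposition~\ref{prop:cover}, the $\T$-action does not extend, which answers the question in \cite[Remark~3.3]{JLT19}. The step of \cite{JLT19} which fails here is in the proof of Lemma~4.2, where $H$ is said to act trivially on the fibre of $\X\to G/P$ because it does so on a dense open substack. In this example, $-1\in H$ acts trivially on the open orbit but not on the tangent line at the origin.
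\end{example}

\end{document}
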